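# Proof of the skin-depth effect on the Casimir force for coatings of arbitrary microstructure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Casimir force between a plate and a metallized dielectric in terms of the amount of metal in the coating. A coating of mass thickness $m$, whether rough, granular, patterned or spatially dispersive, attracts no more than a flat solid film of thickness $2m$, at every distance and temperature. A similar inequality holds for the orientation-averaged force on a coated sphere, without the proximity force approximation. For a body whose electrons correspond to a thickness $m$ of a metal with skin-depth $\delta$, the zero-temperature pressure at distance $d$ is at most $\sqrt{md}/2\delta$ times that between ideal mirrors. The constant $1/2$ cannot be lowered below $0.474$.

---

The Casimir attraction between two conductors [1,2] depends on how much metal lies behind their surfaces. Lisanti, Iannuzzi and Capasso demonstrated this skin-depth effect by measuring the force on a polystyrene sphere coated first with about 100 Å of palladium, and then with a further 2000 Å [3]. Large reductions were later obtained with conductive oxides [4]. The force has been calculated for flat slabs [5], plasma sheets [6], flat nonlocal films [7], and films near percolation described by an effective permittivity [8].

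Each of these calculations needs a model of the film, and the structure of a real thin film is poorly known. In reference [3] the roughness was comparable to the film thickness, and reference [8] predicts that the force can even grow as a film becomes thinner and breaks up. It is therefore natural to ask how large the force can be for a given amount of metal. The general limits known to us do not answer this question. Those of reference [9] concern planar mirrors. Those of reference [10] concern a point dipole and depend on the region available to the material, not on its amount. Those of reference [11] concern repulsion between insulating sheets.

In this letter, we prove upper bounds that hold for every arrangement of the metal, and we determine how far they can be improved. The results are theoretical. They extend the effect observed for the samples of reference [3] to all coatings within linear, nonmagnetic Lifshitz theory.

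Our system consists of a planar, local, possibly layered plate in $z\le0$ and a coated body in $z\ge d$. At imaginary frequency $i\xi$, the body has a symmetric susceptibility operator $\chi$, which may be nonlocal and anisotropic. We assume only the operator inequality

$$
0\le\chi(i\xi)\le\epsilon_h-1+(\epsilon_M-\epsilon_h)\,\theta(\mathbf x),\qquad 0\le\theta\le1. \tag{1}
$$

Here $\epsilon_M(i\xi)>\epsilon_h(i\xi)\ge1$ are the permittivities of the bulk metal and of the dielectric host, or upper bounds for them, and $\theta$ is the local metal fraction. Equation (1) allows voids, islands and a rough substrate. It also allows Boltzmann electrons scattered by surfaces and grain boundaries [12].

For an extended body, we take the structure to be laterally periodic with an arbitrarily large cell, and the metal to lie within a finite range of $z$. The *mass thickness* $m$ is the volume of metal per unit area. For a stratified body the attractive pressure is [2]

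$$
P=k_BT{\sum_n}'\int\!\frac{d^2k}{(2\pi)^2}\sum_{p}\frac{2\kappa}{e^{2\kappa d}/(\rho_pr_p)-1},\qquad \kappa^2=k^2+\frac{\xi_n^2}{c^2}. \tag{2}
$$

The $\xi_n$ are the Matsubara frequencies, and $p$ is TE or TM. The numbers $\rho_p,r_p\in[0,1]$ are the magnitudes of the reflection coefficients of the plate and of the body. The $n=0$ term has weight $1/2$ and is defined as the limit $\xi\to0$, so both Drude and plasma descriptions are covered.

Let $P_L(t_{\rm TE},t_{\rm TM})$ denote equation (2) for a flat solid film on the host, with its front face at $z=d$ and thickness $t_p$ in polarization $p$. Our first result is that every coating satisfies, at every $d$ and $T$,

$$
P\le P_L(m,m+\mu)\le P_L(2m,2m)<P_L(\infty,\infty), \tag{3}
$$

$$
\mu=\min\left\{s^2m,\ \frac{\pi-2}{4}\,\frac{\epsilon_h}{K(\epsilon_M-\epsilon_h)}\right\},\qquad K^2=k^2+\frac{\epsilon_h\xi^2}{c^2},\qquad s=\frac kK. \tag{4}
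$$

Rearranging the metal is thus worth at most an extra thickness $\mu$, and only in one polarization. For the modes that a metal reflects well, $\mu$ is much smaller than $1/K$.

Our second result needs no optical data. Passivity and the $f$-sum rule give $\chi(i\xi)=\int dS(\omega)/(\omega^2+\xi^2)$, where $dS\ge0$ has total weight $e^2n(\mathbf x)/\epsilon_0m_e$ and $n$ is the electron density. Let the whole body contain $N$ electrons per unit area, and set $\Omega=Ne^2/\epsilon_0m_e$. Then, at $T=0$ and for every $d$,

$$
P\le1.173\,P_{\rm sheet},\qquad P\le C\,\frac{\hbar\sqrt\Omega}{d^{7/2}},\qquad 0.0195<C<0.0205. \tag{5}
$$

Here $P_{\rm sheet}$ is the pressure between an ideal mirror and a plasma sheet with the same $N$ at $z=d$, and $C$ is the smallest constant for which the second inequality always holds. Writing $\Omega=\omega_p^2m$ and $\delta=c/\omega_p$, we obtain

$$
P\le\frac{\sqrt{md}}{2\delta}\,P_0,\qquad P_0=\frac{\pi^2\hbar c}{240d^4}. \tag{6}
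$$

At $T>0$ these bounds increase by at most $\zeta(3)k_BT/4\pi d^3$.

Our third result concerns the geometry of reference [3]. Let the body lie in a ball of radius $R$, satisfy equation (1) there, and contain a metal volume $4\pi R^2m$. Then the force, averaged over rotations of the body about the center, is at most the exact force on a host sphere with a solid metal shell $r_0<r<R$, whenever

$$
(R^3-r_0^3)\,r_0^2\ge6mR^4. \tag{7}
$$

For $m\ll R$, this requires a shell of thickness $2m[1+O(m/R)]$. With the nominal values of reference [3] ($m=121$ Å including the adhesion layer, $R=100\ \mu$m), 243 Å suffices.

To derive these results, we set $c=1$ and start from the scattering formula for the interaction free energy [13],

$$
\mathcal F=k_BT{\sum_n}'\,{\rm Tr}\ln(1-\mathsf TU),\qquad \mathsf T=V(1+G_0V)^{-1},\qquad V=\xi^2\chi .
$$

Here $G_0=(\nabla\times\nabla\times+\,\xi^2)^{-1}$, and $G=G_0-U$ is the Green operator in the presence of the plate alone. In $z>0$, the usual plane-wave expansion gives

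$$
U=\int\!\frac{d^2k}{(2\pi)^2}\sum_p\frac{\rho_p}{2\kappa}\,|\mathbf a_{\mathbf kp}\rangle\langle\mathbf a_{\mathbf kp}|, \tag{8}
$$

where $\mathbf a_{\mathbf kp}$ is $e^{i\mathbf k\cdot\mathbf x-\kappa z}$ times $\hat{\mathbf z}\times\hat{\mathbf k}$ (TE) or $(\kappa\hat{\mathbf k}+ik\hat{\mathbf z})/\xi$ (TM).

A displacement $\Delta d$ of the body multiplies each term by $e^{-2\kappa\Delta d}$. Since $(1-\mathsf TU)^{-1}\mathsf T=V(1+GV)^{-1}$, the attractive force is

$$
F=k_BT{\sum_n}'\int\!\frac{d^2k}{(2\pi)^2}\sum_p\rho_p\,\big\langle\mathbf a_{\mathbf kp},V(1+GV)^{-1}\mathbf a_{\mathbf kp}\big\rangle. \tag{9}
$$

Completing the square gives

$$
\big\langle\mathbf a,V(1+GV)^{-1}\mathbf a\big\rangle=\min_{\mathbf u}\Big[\langle\mathbf u,G^{-1}\mathbf u\rangle+\langle\mathbf a+\mathbf u,V(\mathbf a+\mathbf u)\rangle\Big]. \tag{10}
$$

At the minimum, $\mathbf a+\mathbf u$ is the total electric field in the body. For periodic bodies, $\mathbf u$ is a Bloch wave and all products are taken per unit area.

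Equation (10) is Dirichlet's principle, and we use it as in the derivation of Wiener's bound for composites [14]. Let $\bar\theta(z)$ be the lateral average of $\theta$. As a trial field, take the minimizer for the stratified medium $\bar\epsilon(z)=\epsilon_h+(\epsilon_M-\epsilon_h)\bar\theta(z)$. The intensity $|\mathbf a+\mathbf u|^2$ then depends only on $z$. By equation (1), the pressure is therefore at most that of the stratified medium, whatever the lateral scale of the structure.

It remains to find the best profile $\bar\theta$. Fix $k$ and $\xi$, and set $\eta=\bar\epsilon/\epsilon_h$, $\Lambda=\epsilon_M/\epsilon_h$ and $\sigma=-Kz$, so that $\sigma$ increases toward the front face. The constraints are

$$
1\le\eta\le\Lambda,\qquad \int(\eta-1)\,d\sigma=\alpha\equiv K(\Lambda-1)m .
$$

Define the admittance $y=\partial_\sigma E/E$ for TE waves and $y=\eta H/\partial_\sigma H$ for TM waves, where $E$ and $H$ are the components along $\hat{\mathbf z}\times\hat{\mathbf k}$. Behind the coating $y=1$, and Maxwell's equations give

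$$
\frac{dy}{d\sigma}=\begin{cases}1+(\eta-1)(1-s^2)-y^2&\text{(TE)},\\ \eta-y^2\,(1-s^2+s^2/\eta)&\text{(TM)}.\end{cases} \tag{11}
$$

The reflection coefficient is $r_p=(Y-1)/(Y+1)$, with $Y=yK/\kappa$ (TE) or $Y=y\epsilon_h\kappa/K$ (TM) evaluated at $z=d$. The pressure (2) thus increases with $y$.

The right sides of equation (11) increase with $\eta$ and are nonnegative at $y=1$. Hence $1\le y<y_\infty$, where $y_\infty$ is the bulk-metal value. We write these right sides as $(\eta-1)Q(y,\eta)$. A solid film reaches the admittance $y$ when $\alpha$ equals

$$
A(y)=\int_1^y\frac{dy'}{Q(y',\Lambda)} .
$$

For TE waves, $Q=1-s^2-(y^2-1)/(\eta-1)$ is nondecreasing in $\eta$. Thus $dA/d\sigma\le\eta-1$, and $A(y)\le\alpha$ at the front face. The solid film is optimal.

For TM waves, $Q=1+D/(\eta-1)$, where $D=1-(1-s^2)y^2-s^2y^2/\eta$ increases with $\eta$. Define

$$
g(y)=\max\{0,\ sy-\sqrt{y^2-1}\}.
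$$

Where $g=0$ we have $D<0$, so $Q<1$ and $Q$ increases with $\eta$. Where $g>0$ we have $1-(1-s^2)y^2=2sgy-g^2$, which gives

$$
Q=1+g^2-\frac{(\eta g-sy)^2}{\eta(\eta-1)}. \tag{12}
$$

This expression increases with $\eta$ up to its maximum at $\eta_*=sy/g$. As $y$ grows, $\eta_*$ rises from 1 to infinity. Let $y_c$ be the point where $\eta_*=\Lambda$. The largest allowed value of $Q$ is then

$$
Q_*(y)=\begin{cases}1+g^2,&y\le y_c,\\ Q(y,\Lambda),&y\ge y_c.\end{cases}
$$

Along any profile, $A_*(y)=\int_1^ydy'/Q_*$ obeys $dA_*/d\sigma\le\eta-1$, so $A_*(y)\le\alpha$ at the front face. Equality holds for $\eta=\min\{\eta_*,\Lambda\}$. This profile has finite thickness, because $\eta_*-1\propto\sqrt{y-1}$ near $y=1$. It consists of a dilute tail, with solid metal in front if $y$ passes $y_c$.

For $y\le y_c$ we have $D(\Lambda)\ge D(\eta_*)\ge0$, and hence $Q(y,\Lambda)\ge1$. It follows that

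$$
A(y)-A_*(y)\le\int_1^{\min(y,y_c)}\frac{g^2\,dy'}{1+g^2}\le\min\left\{s^2\alpha,\ \frac{\pi-2}{4}\right\}. \tag{13}
$$

The first entry follows from $g\le s$. The second follows from $g\le v\equiv y'-\sqrt{y'^2-1}$, which bounds the integral by $\frac12\int_0^1(1-v^2)(1+v^2)^{-1}dv$. Dividing by $K(\Lambda-1)$ proves equations (3) and (4).

Neither constant can be lowered for all materials. For a single mode, the optimal profile approaches $(\pi-2)/4$ in equation (13) when $s\to1$, $\Lambda\to\infty$ and then $\alpha\to\infty$.

For the factor 2, take $\epsilon_h=1$, a finite static $\Lambda$, and $T$ so high that only the $n=0$ TM term, with $s=1$, matters. To first order in $m$, equation (11) gives $y-1=\alpha(1+1/\Lambda)$ for a solid film. For a dilute layer much thinner than $d$, it gives $y-1=2\alpha$. The ratio tends to 2 as $\Lambda\to\infty$.

We now turn to equation (5). The sum rule gives $0\le\chi\le e^2n(\mathbf x)/\epsilon_0m_e\xi^2$. For a bounded density, this is equation (1) with $\epsilon_h=1$ and $\alpha=\kappa\Omega/\xi^2$. Set $b=y-1$. For a plasma sheet, $b=\Omega/\kappa$ (TE) and $b=\alpha$ (TM).

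For a general body, $Q\le1-s^2$ gives $b\le\Omega/\kappa$ for TE waves. For TM waves, $Q\le1+v^2$ gives $b\le b(\alpha)$, where $\int_1^{1+b}dy'/(1+v^2)=\alpha$. In parametric form,

$$
b=\frac{2\tau^2}{1-\tau^2},\qquad \alpha=\frac{\tau}{1-\tau}-\arctan\tau,\qquad 0\le\tau<1. \tag{14}
$$

Since $db/d\alpha=1+v^2$ decreases from 2 to 1, the function $b(\alpha)$ is concave, and $\alpha\le b\le\alpha+(\pi-2)/4$. Replacing $\rho_p$ by 1 in equation (2), we find at $T=0$

$$
P\le\frac{\hbar}{2\pi^2}\int_0^\infty\!\frac{\kappa^2d\kappa}{e^{2\kappa d}-1}\int_0^\kappa\! d\xi\,\Big[f(\Omega/\kappa)+f\big(b(\alpha)\big)\Big], \tag{15}
$$

where $f(b)=b/(b+B)$ and $B=2/(1-e^{-2\kappa d})\ge2$. With $\alpha$ in place of $b(\alpha)$, the right side is $P_{\rm sheet}$.

Let $J=\int_0^\infty f(b(\alpha))\,d\xi$ and $J_0=\int_0^\infty f(\alpha)\,d\xi=(\pi/2)\sqrt{\kappa\Omega/B}$. Integrating by parts and substituting $b=B\tan^2\phi$ gives

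$$
\frac J{J_0}=\frac4\pi\int_0^{\pi/2}\sqrt{b/\alpha}\,\cos^2\phi\,d\phi .
$$

Because $b/\alpha$ decreases with $b$, this ratio is largest at $B=2$, where $\sin\phi=\tau$. Equation (14) gives $b/\alpha=2/[(1+\tau)(1+w)]$, with

$$
w=\frac{(1-\tau)(\tau-\arctan\tau)}{\tau^2}\ge w_1\equiv\tau(1-\tau)\Big(\frac13-\frac{\tau^2}5\Big).
$$

Using $(1+w)^{-1/2}\le1-w_1/2+\tau^2(1-\tau)^2/24$, we obtain

$$
\frac J{J_0}\le\frac{4\sqrt2}{\pi}\int_0^1\!\sqrt{\frac{1-\tau}{1+w}}\,d\tau\le\frac{8\sqrt2}{3\pi}\Big(1-\frac1{35}+\frac8{1925}+\frac1{693}\Big)<1.173. \tag{16}
$$

The inequalities $db/d\alpha\le b/\alpha$ and $b\ge\alpha$ imply that $f(b(\alpha))/f(\alpha)$ decreases with $\alpha$, and so increases with $\xi$. Restricting both integrals to $\xi<\kappa$ can therefore only lower their ratio. This proves $P\le1.173\,P_{\rm sheet}$.

Next, set $\beta=\Omega/B\kappa$. The TE term of the sheet satisfies

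$$
\kappa f(\Omega/\kappa)=\frac{\kappa\beta}{1+\beta}\le\int_\kappa^\infty\frac{\beta\kappa^2\,d\xi}{\beta\kappa^2+\xi^2}=\int_\kappa^\infty f(\alpha)\,d\xi .
$$

The inner integral for the sheet is thus at most $J_0$. Expanding in powers of $e^{-2\kappa d}$ gives

$$
P_{\rm sheet}\le\frac{15\,\Sigma}{512\sqrt\pi}\,\frac{\hbar\sqrt\Omega}{d^{7/2}},\qquad \Sigma=\sum_{j\ge1}\binom{2j-2}{j-1}\frac{4^{1-j}}{j^{7/2}}. \tag{17}
$$

Six terms and an integral bound on the remainder give $1.056<\Sigma<1.057$. Hence $C<0.0205$, and equation (6) follows from $0.0205\times240/\pi^2<1/2$.

At fixed $\kappa$, the integrand of equation (15) decreases with $\xi$. The Matsubara sum is therefore at most the integral plus the $n=0$ term. Using $f\le1$ in that term gives the thermal correction stated above.

To bound $C$ from below, we place a uniform plasma layer of thickness $t=0.08\,d$ in front of an ideal mirror. We take the nonretarded limit $\Omega d/c^2\to0$, for which Fatou's lemma gives the inequality we need. With $x=kt$, $q=e^{-x}$ and $u=1+2\xi^2t/\Omega$, the TM coefficient is

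$$
r=\frac{1-q^2}{2}\left(\frac1{u-q}+\frac1{u+q}\right).
$$

Let $h_j$ be $\int_0^\infty r^jd\xi$ divided by its value for the sheet. We use $1+q\ge2e^{-x/2}$ and $1-q\ge xe^{-x/2}$, and for $j\ge2$ we keep only the first fraction in $r$. This gives

$$
h_1=\sqrt{\frac{1-q^2}{x}}\;\frac{\sqrt{1+q}+\sqrt{1-q}}2\ge e^{-3x/4}\big(1+\sqrt{x/2}\big),
$$

$$
h_j\ge\Big(\frac{1+q}2\Big)^j\sqrt{\frac{1-q}x}\ge e^{-5jx/8}\qquad(j\ge2).
$$

The $j$th term of $\Sigma$ is multiplied by the average of $h_j$ with weight $k^{5/2}e^{-2jkd}$. Therefore

$$
C\ge\frac{15}{512\sqrt\pi}\left[1.03^{-7/2}+\frac{6\sqrt{0.02}}{\Gamma(7/2)}\,1.03^{-4}+1.025^{-7/2}(\Sigma-1)\right]>0.0195. \tag{18}
$$

This completes the proof of equation (5), and shows that the $1/2$ in equation (6) cannot be replaced by $0.474$. It also shows that placing all the electrons as close to the plate as possible is not optimal: the layer attracts at least 11% more than the sheet.

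In the opposite limit $md\gg\delta^2$, the sheet is asymptotically optimal. Since $b-\alpha$ is bounded, dominated convergence applied to $\Omega(1-f)$ gives the same leading correction, $P/P_0\simeq1-8\delta^2/3md$, for equation (15) and for the sheet.

Finally, we consider the sphere. Let $\bar\theta(r)$ be the angular average of $\theta$. Inserting the minimizer for this radial profile into equation (10) shows that the orientation-averaged force is at most the force for $\bar\theta$. For radial profiles, $\mathsf T$ is diagonal in the regular vector spherical waves, and each diagonal element is given by equation (10) with $G_0$ in place of $G$.

As a trial field for the $\ell$th wave, we take the exact field of the shell (7). Its radial function $\psi$ obeys

$$
\psi''=\Big[\frac{\ell(\ell+1)}{r^2}+\epsilon\xi^2\Big]\psi\quad\text{(TE)},\qquad \Big(\frac{\psi'}\epsilon\Big)'=\Big[\frac{\ell(\ell+1)}{\epsilon r^2}+\xi^2\Big]\psi\quad\text{(TM)}.
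$$

For TE waves, the tangential electric amplitude is $E_t=\psi/r$ and there is no radial component. For TM waves, $E_t=\psi'/\epsilon r$ and $E_r=\sqrt{\ell(\ell+1)}\,\psi/\epsilon r^2$. In both cases $rE_t$ is continuous and increasing.

In the core, $\psi$ is a power series with positive coefficients starting at $r^{\ell+1}$. There $E_t$ is nondecreasing, and $r\psi'\ge(\ell+1)\psi$ gives $E_r^2\le E_t^2$. With $\lambda=E_t(r_0)^2$, the mean intensity $I(r)=E_t^2+E_r^2$ is thus at most $2\lambda$ in the core and at least $\lambda(r_0/R)^2$ in the shell.

Let $\mathcal V$ be the total metal volume, $\mathcal V'$ the part of it in $r>r_0$, and $\mathcal V_s$ the volume of the shell. Equation (7) states that $(r_0/R)^2\mathcal V_s\ge2\mathcal V$, so

$$
\int(\bar\theta-\theta_{\rm shell})\,I\,d^3x\le2\lambda(\mathcal V-\mathcal V')-\lambda\frac{r_0^2}{R^2}(\mathcal V_s-\mathcal V')\le0. \tag{19}
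$$

Hence $\mathsf T\le\mathsf T_{\rm shell}$ on the regular waves. Only these waves enter the force, because each $\mathbf a_{\mathbf kp}$ solves the vacuum equations in the ball.

Along the straight line from $\mathsf T$ to $\mathsf T_{\rm shell}$, the stability condition $\|U^{1/2}\mathsf TU^{1/2}\|<1$ is preserved. The derivative of $(1-\mathsf TU)^{-1}\mathsf T$ along this line is $(1-\mathsf TU)^{-1}\Delta\mathsf T\,(1-U\mathsf T)^{-1}$, which is nonnegative on the regular waves. Equation (9) then proves the third result.

The plate need not be flat if one asks only for the free energy. Replacing it by any structure in $z\le0$ with the same period and a smaller susceptibility lowers $U$, and hence $|\mathcal F|$, by the operator monotonicity used in references [13,15]. The adhesion energy per unit area is then at most the integral of our pressure bounds from $d$ to infinity.

These results have several limitations. They are upper bounds, and $d$ is the distance to the outermost point of the body, so isolated tall peaks weaken them. The optimal profiles use intermediate values of $\theta$, and strictly two-phase films may obey smaller constants. We have located $C$ within about 2.5% of $0.0200$, but have not found the profile that maximizes the total pressure. In equation (5), $N$ must count every electron that responds, including bound ones. For palladium, equation (3) with measured optical data should therefore be the more useful bound. We have not evaluated it against the data of reference [3].

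In conclusion, the skin-depth effect does not rely on the film being flat, continuous or local. No rearrangement of the metal can gain more than doubling the thickness of a solid film, and no body can approach the ideal-mirror pressure when $m\ll\delta^2/d$. A measurement of the deposited mass, together with the bulk optical data and the gap, thus guarantees a maximum Casimir load on a metallized micromechanical part, with no knowledge of how the film has grown.

---

[1] H. B. G. Casimir, Proc. K. Ned. Akad. Wet. **51**, 793 (1948).

[2] E. M. Lifshitz, Sov. Phys. JETP **2**, 73 (1956).

[3] M. Lisanti, D. Iannuzzi, and F. Capasso, Proc. Natl. Acad. Sci. USA **102**, 11989 (2005); arXiv:quant-ph/0502123.

[4] S. de Man, K. Heeck, R. J. Wijngaarden, and D. Iannuzzi, Phys. Rev. Lett. **103**, 040402 (2009).

[5] I. Pirozhenko and A. Lambrecht, Phys. Rev. A **77**, 013811 (2008).

[6] M. Boström and B. E. Sernelius, Phys. Rev. B **61**, 2204 (2000); M. Bordag, arXiv:hep-th/0511269. The $\sqrt N\,d^{-7/2}$ law for flat sheets is known from these works. Uniform films and sheets of equal areal density are compared by B. E. Sernelius, arXiv:1209.4593.

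[7] R. Esquivel-Sirvent and V. B. Svetovoy, Phys. Rev. B **72**, 045443 (2005).

[8] R. Esquivel-Sirvent, arXiv:0803.3478.

[9] A. Lambrecht, M.-T. Jaekel, and S. Reynaud, Phys. Lett. A **225**, 188 (1997); C. Henkel and K. Joulain, Europhys. Lett. **72**, 929 (2005).

[10] P. S. Venkataram, S. Molesky, P. Chao, and A. W. Rodriguez, Phys. Rev. A **101**, 052115 (2020).

[11] A. G. Grushin, arXiv:2608.18347.

[12] This follows from the standard energy estimate for the Boltzmann equation. In the metal, let $(\xi+\mathbf v\cdot\nabla)\varphi+\gamma(\varphi-\bar\varphi)=\mathbf v\cdot\mathbf E$ and $\mathbf j=3\epsilon_0\omega_p^2\,\overline{\mathbf v\varphi}/v_F^2$, where the bar averages over a spherical Fermi surface. Specular or diffuse scattering at walls cannot increase the flux of $|\varphi|^2$. Multiplying by $\varphi^*$ and integrating gives
$$(\xi+\gamma)\|\varphi-\bar\varphi\|^2\le{\rm Re}\langle\varphi,\mathbf v\cdot\mathbf E\rangle\le\|\varphi-\bar\varphi\|\,v_F\|\mathbf E\|/\sqrt3 .$$
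For a reciprocal response, it follows that $0\le\chi\le\omega_p^2\theta/\xi(\xi+\gamma)$, which is the bulk Drude value.

[13] O. Kenneth and I. Klich, Phys. Rev. Lett. **97**, 160401 (2006); Phys. Rev. B **78**, 014103 (2008); S. J. Rahi, T. Emig, N. Graham, R. L. Jaffe, and M. Kardar, Phys. Rev. D **80**, 085021 (2009).

[14] G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002). The argument based on $A_*$ is the usual verification method of optimal control.

[15] S. J. Rahi, M. Kardar, and T. Emig, Phys. Rev. Lett. **105**, 070404 (2010).
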